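\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The exponent in the low power theorem]{Ritt's question on the exponent\\ in the low power theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q>p$, the function $y=0$ is an isolated solution of the equation $y^p+(y')^q=0$.
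Hence some power $y^r$, multiplied by a differential polynomial that does not vanish at zero, is a differential consequence of this equation.
In 1950, Ritt asked for the least such $r$.
We prove that it equals $\max(p,\,2p-\lceil q/2\rceil)$.
We also find the corresponding exponent for $y'$, determine $r$ to within one for all first-order binomial equations having zero as an isolated solution, and give a sharp bound for equations of arbitrary order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Let $k$ be a differential field of characteristic zero.
We write $y_j$ for the $j$-th derivative of an indeterminate $y$, and $[F]$ for the ideal of $k\{y\}:=k[y,y_1,y_2,\ldots]$ generated by $F,F',F'',\ldots$.
Suppose that
\begin{equation}\label{eq:lowpower}
  F=cy^p+(\text{terms of degree greater than }p),\qquad c\in k^*,\ p\ge1.
\end{equation}
By the low power theorem, $y=0$ is then an irreducible component of the solution set of $F=0$.
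Levi's proof of this fact~\cite{Levi} produces a relation
\begin{equation}\label{eq:certificate}
  y^rG\in[F],\qquad\text{where } G\in k\{y\}\text{ and }G(0)\ne0.
\end{equation}
Let $r(F)$ be the least $r$ for which such a relation exists.

In the list of problems closing his book, Ritt~\cite[Appendix, Question~4]{Ritt} asked for the value of $r(F)$ when $F=y^p+y_1^q$ and $q>p$.
He also suggested extending the problem to more general differential polynomials.
Our main result is the answer
\begin{equation}\label{eq:main}
  r(y^p+y_1^q)=\max\bigl(p,\ 2p-\lceil q/2\rceil\bigr).
\end{equation}

\subsection{Motivations and related results}

The number $r(F)$ is relevant in two settings.

\begin{itemize}
\item In the theory of \emph{singular solutions}, the low power theorem~\cite{Ritt36,Levi} decides whether a singular solution forms a component by itself.
It says nothing about the nonreduced structure of that component.
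This structure is recorded by the primary component of $[F]$ at the origin, and $r(F)$ is the nilpotency index of $y$ modulo this primary ideal.
In elementary terms, \eqref{eq:main} gives the largest possible nilpotency index of a nilpotent solution of $y^p+(y')^q=0$ in a differential $\QQ$-algebra.

The only earlier estimates known to us are those that follow from Levi's method of counting weights.
Theorem~\ref{thm:general} states such an estimate and shows that it is optimal for general equations.
For Ritt's equation, however, it can be of the wrong order of magnitude.
If $p$ is odd and $q=p+1$, it gives $(p+1)^2/4$, while the true value is $(3p-1)/2$.

\item The problem belongs to the study of \emph{membership in differential ideals}, which began with Levi's analysis of $[y^p]$ and $[uv]$.
The next question in Ritt's list asks for the nilpotency indices of $y_j$ modulo $[y^p]$ and of $u_iv_j$ modulo $[uv]$.
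After work of Mead~\cite{Mead} and O'Keefe~\cite{OKeefe60,OKeefe66}, the first index was found by Pogudin~\cite{Pogudin}, and both were obtained from vertex algebras by Arakawa, Kawasetsu, and Sebag~\cite{AKS}.
Those ideals are homogeneous, so each membership test involves a single degree.
The ideal $[y^p+y_1^q]$ is not homogeneous, and the multiplier $G$ in~\eqref{eq:certificate} is itself unknown.
\end{itemize}

\subsection{Overview of the proof}

Let $F=y^p+y_1^q$, and let $r$ be the right-hand side of~\eqref{eq:main}.

For \emph{the upper bound}, we use the homogeneous element
\[
  qy_2F-y_1F'=y^{p-1}(qyy_2-py_1^2)
\]
of $[F]$.
Modulo this element and its derivatives, a monomial of small weight can be moved step by step down the chain $[y]\supset[y^2]\supset[y^3]\supset\cdots$.
This is a version of the filtration argument of Stoyanovsky and Feigin~\cite{SF}.
Applied to $y^{r-p}y_1^q\equiv-y^r$, it expresses $y^r$ through $y^r$ and its derivatives, with coefficients that vanish at the origin.
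A differential form of Nakayama's lemma then gives~\eqref{eq:certificate}.

For \emph{the lower bound}, we show that $[y^p]$ and $[y_1^q]$ have no common nonzero element of degree less than $p+\lfloor q/2\rfloor$.
Both ideals are invariant under changes of the independent variable, and this reduces the claim to the monomials $y^ay_1^b$.
These we test using the exterior algebra representation of~\cite{Pogudin,AP}.
Thus the two terms of $F$ cannot cancel each other in low degree, and evaluation at a rescaled nonzero solution rules out every exponent smaller than $r$.

\subsection{Structure of the paper}

We fix the notation in Section~\ref{sec:prelim} and state the theorems in Section~\ref{sec:main}.
They are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:open} lists the extensions of Ritt's question that we leave open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field of characteristic zero with one derivation, possibly zero.
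Our notation follows~\cite{Ritt}.

\begin{definition}[Differential polynomials and ideals]
The derivation of $k$ is extended to $k\{y\}=k[y_0,y_1,\ldots]$ by $y_j'=y_{j+1}$, and we write $y=y_0$.
The ideal generated by $f_1,\ldots,f_s$ and all their derivatives is denoted by $[f_1,\ldots,f_s]$.
We put $\mm:=[y]$, so that $G\notin\mm$ means $G(0)\ne0$.

An \emph{operator} is a map $L(f)=\sum_j c_jf^{(j)}$ given by a finite sum with $c_j\in k\{y\}$.
The ideal $[f]$ consists of all the elements $L(f)$.
The product of ideals $\mm[f]$ consists of the elements $L(f)$ with all $c_j\in\mm$.
\end{definition}

\begin{definition}[Weight, type, and excess]
A monomial $M=y_{j_1}\cdots y_{j_n}$ has degree $n$, \emph{weight} $\wt M:=j_1+\cdots+j_n$, and \emph{type} $(n,\wt M)$.
A polynomial is \emph{bihomogeneous} if all its monomials have the same type.
For an integer $h\ge1$, the \emph{$h$-excess} of $M$ is
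\[
  \nu_h(M):=2h\deg M-\wt M.
\]
We abbreviate $\nu:=\nu_1$.
\end{definition}

\begin{remark}
We will use two facts without further mention.
First, if $f$ is bihomogeneous with rational coefficients, then $[f]$ is the direct sum of its bihomogeneous components.
Each component is spanned over $k$ by products $Mf^{(b)}$, where $M$ is a monomial.
Second, for $c\in k$, the monomials of $(cM)^{(b)}$ have degree $\deg M$ and $h$-excess at least $\nu_h(M)-b$.
\end{remark}

\begin{definition}[Component at the origin]
For $F$ of the form~\eqref{eq:lowpower}, let
\[
  Q_F:=\{P\in k\{y\}\mid PG\in[F]\text{ for some }G\notin\mm\},\qquad
  r(F):=\min\{r\mid y^r\in Q_F\}.
\]
\end{definition}

The identity $P'G^2=(PG)'G-(PG)G'$ shows that $Q_F$ is a differential ideal.
Every $G\notin\mm$ is invertible modulo $\mm^n$, so
\begin{equation}\label{eq:adic}
  Q_F\subseteq[F]+\mm^n\qquad\text{for every }n\ge1.
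\end{equation}
In particular, $Q_F\subseteq\mm^p$ and $r(F)\ge p$.

\section{Main results}\label{sec:main}

The case $U=V=1$ of our first theorem answers Ritt's question.
The extra factors allow one to treat, for example, all equations $f(y)=g(y')$ in which $f$ and $g$ vanish at zero to orders $p<q$.

\begin{theorem}\label{thm:main}
Let $q>p\ge1$, let $U,V\in k[y,y_1,y_2]$ have nonzero constant terms, and let $F=Uy^p+Vy_1^q$.
Then
\[
  r(F)=\max\bigl(p,\ 2p-\lceil q/2\rceil\bigr).
\]
Moreover, the least $n$ with $y_1^n\in Q_F$ is $\min\bigl(2p-1,\ p+\lfloor q/2\rfloor\bigr)$.
\end{theorem}

The number $r(F)$ is also the first degree in which localizing at the origin has any effect.

\begin{corollary}\label{cor:degree}
For $F=y^p+y_1^q$ with $q>p\ge1$, the least total degree of an element of $Q_F\setminus[F]$ is $r(F)$.
\end{corollary}

We next consider the other first-order binomials $y^p+y^sy_1^q$.
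If $s\ge p$, the exponent is clearly $p$.
For $1\le s<p$, the obvious extension of~\eqref{eq:main} can fail, but only by one.

\begin{theorem}\label{thm:binomial}
Let $1\le s<p<s+q$, let $U,V$ be as in Theorem~\ref{thm:main}, and put
\[
  F=Uy^p+Vy^sy_1^q,\qquad r_0=2p-s-\lceil q/2\rceil.
\]
\begin{enumerate}
\item If $r_0\le p$, then $r(F)=p$.
\item If $r_0>p$, then $r_0\le r(F)\le r_0+1$.
\item If $r_0>p$, $U=V=1$, $q$ is even, and $q\le2s$, then $r(F)=r_0+1$.
\end{enumerate}
\end{theorem}

The last theorem concerns equations of any order.
Its inequality follows from Levi's method~\cite{Levi}; our contribution is that the inequality is attained.

\begin{theorem}\label{thm:general}
Let $p,h\ge1$, and let $F$ be of the form~\eqref{eq:lowpower}.
If every monomial $M$ of $F$ satisfies $\wt M\le 2h(\deg M-p)$, then
\begin{equation}\label{eq:general}
  r(F)\le1+\left\lfloor\frac{(h+1)(p-1)}2\right\rfloor.
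\end{equation}
For every $p$ and $h$, equality holds for some such $F$ with rational coefficients.
\end{theorem}

\begin{example}
Both values in Theorem~\ref{thm:binomial}(2) occur.
For $F=y^4+yy_1^4$ we have $r_0=5$, and~\eqref{eq:general} with $h=2$ shows that $r(F)=5$.
For $F=y^5+y^2y_1^4$ we have $r_0=6$, and Theorem~\ref{thm:binomial}(3) gives $r(F)=7$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Key technical tools: tests for membership}

The first test is due to Levi.

\begin{lemma}\label{lem:levi}
Let $p,h\ge1$.
\begin{enumerate}
\item A monomial $M$ with $\nu_h(M)>h(h+1)(p-1)$ belongs to $[y^p]$.
In particular, $M\in[y^p]$ if $\nu(M)\ge2p-1$.
\item For every $C$, all monomials $M$ of sufficiently large degree with $\wt M\le C\deg M$ belong to $[y^p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $p=1$ is trivial, so let $p\ge2$.
By~\cite[Theorem~1.1]{Levi}, every monomial is congruent modulo $[y^p]$ to a linear combination of monomials $y_{j_1}\cdots y_{j_n}$ of the same type such that $j_1\le\cdots\le j_n$ and $j_{i+p-1}\ge j_i+2$ whenever $i+p-1\le n$.
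In such a monomial, $j_i\ge2\lfloor(i-1)/(p-1)\rfloor$.
Its $h$-excess is therefore
\[
  \sum_{i=1}^n(2h-j_i)\le(p-1)\sum_{e=0}^h(2h-2e)=h(h+1)(p-1).
\]
This proves (1).
For (2), apply (1) with $2h\ge C+1$, so that $\nu_h(M)\ge\deg M$.
\end{proof}

The second test is an algebraic form of counting zeros on diagonals, as in the functional models of~\cite{SF}.

\begin{lemma}\label{lem:taylor}
Let $I$ be a differential ideal, let $z\in k\{y\}$, and suppose that $zy_j\in I$ for $0\le j<d$.
Consider $P=z^{(b)}y_{j_1}\cdots y_{j_l}$ with $l\ge1$, and put $w=b+j_1+\cdots+j_l$.
\begin{enumerate}
\item If $w<dl$, then $P\in I$.
\item If $w=dl$, then $P\equiv\gamma\,zy_d^l\pmod I$, where $\gamma\in\QQ$ depends only on $d,b,j_1,\ldots,j_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto f(t):=\sum_jf^{(j)}t^j/j!$ is a ring homomorphism from $k\{y\}$ to $(k\{y\}/I)[[t]]$, and it vanishes on $I$.
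Taylor's formula gives $y(t_i)=\sum_e y_e(t)(t_i-t)^e/e!$.
Since $z(t)y_e(t)=0$ for $e<d$, we get
\[
  z(t)\,y(t_1)\cdots y(t_l)=\sum_{e_1,\ldots,e_l\ge d}(zy_{e_1}\cdots y_{e_l})(t)\prod_{i=1}^l\frac{(t_i-t)^{e_i}}{e_i!}.
\]
The right-hand side has no terms of total degree less than $dl$ in $t,t_1,\ldots,t_l$.
Its part of degree $dl$ is $zy_d^l\prod_i\bigl((t_i-t)^d/d!\bigr)$.
Both claims follow by comparing the coefficients of $t^bt_1^{j_1}\cdots t_l^{j_l}$.
\end{proof}

The third test proves non-membership.
It uses Pogudin's homomorphism to an exterior algebra~\cite{Pogudin}.
As in~\cite[Section~4]{AP}, we follow the coefficient of a single exterior monomial.

\begin{notation}\label{not:exterior}
For $m\ge0$, let $\Lambda_m$ be the exterior algebra over $k$ with generators $\eta_i^{(j)},\xi_i^{(j)}$, where $1\le i\le m$ and $j\ge0$.
Extend the derivation of $k$ to $\Lambda_m$ by letting it raise the upper indices of the generators by one.
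The even part of $\Lambda_m$ is a commutative differential ring.
Put $v_i:=\eta_i\xi_i$, and define a differential $k$-algebra homomorphism
\[
  \varphi_m\colon k\{y\}\to\Lambda_m,\qquad\varphi_m(y)=v_1+\cdots+v_m.
\]
Since $v_i^2=0$, it vanishes on $[y^{m+1}]$.

For $0\le l\le m$, let $\lambda_{m,l}(P)$ be the coefficient of
\[
  \prod_{i\le l}\eta_i\xi_i\eta_i'\xi_i'\cdot\prod_{i>l}\eta_i\xi_i
\]
in $\varphi_m(P)$.
This $k$-linear functional vanishes on $[y^{m+1}]$ and on all monomials of type other than $(m+l,2l)$.
\end{notation}

\begin{lemma}\label{lem:exterior}
\begin{enumerate}
\item[]
\item If $a\ge c\ge0$ and $b\ge0$, then $\lambda_{a+b,\,b+c}(y^ay_1^{2b}y_2^c)\ne0$.
\item If $y^ay_1^b\in[y^p]$, then $2a+b\ge2p-1$.
\item \textup{(Pogudin~\cite{Pogudin})} $y_h^{(h+1)(p-1)}\notin[y^p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $\varphi_{a+b}(y^ay_1^{2b}y_2^c)$ as a sum of products of the elements $v_i,v_i',v_i''$.
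A product contributes only if its part with index $i$ is $v_i$ for each $i>b+c$, and is $v_iv_i''$ or $(v_i')^2$ for each $i\le b+c$.
Such products exist, and each has exactly $b$ factors $(v_i')^2$.
The coefficients of $\eta_i\xi_i\eta_i'\xi_i'$ in $v_iv_i''$ and $(v_i')^2$ are $2$ and $-2$, respectively.
Hence all contributions have the sign $(-1)^b$.

(2) If $2a+b\le2p-2$, then $y^ay_1^b$ divides $y^ay_1^{2(p-1-a)}$.
By (1), the latter monomial is not in $[y^p]$.

(3) We have $\varphi_{p-1}(y_h)=\sum_{i,j}\binom hj\eta_i^{(j)}\xi_i^{(h-j)}$.
This is a sum of $(h+1)(p-1)$ commuting square-zero terms in disjoint sets of generators.
Its power with that exponent is a nonzero multiple of their product.
\end{proof}

\subsection{Upper bounds for the exponent}

We begin with Levi's argument, which we include in order to keep track of the constants.

\begin{proposition}\label{prop:general}
Inequality~\eqref{eq:general} holds under the assumptions of Theorem~\ref{thm:general}.
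In particular, $r(F)$ is finite for every $F$ of the form~\eqref{eq:lowpower}.
\end{proposition}

\begin{proof}
The assumption says that every monomial of $F$ has $h$-excess at least $2hp=\nu_h(y^p)$.
Any $F$ of the form~\eqref{eq:lowpower} satisfies it for large $h$.
Let $M\in[y^p]$ be a monomial.
Write it as a combination of products $N(y^p)^{(b)}$ of the same type, and replace $y^p$ by $y^p-F/c$.
This shows that
\begin{equation}\label{eq:rewrite}
  \begin{gathered}
  M\text{ is congruent modulo }[F]\text{ to a combination of monomials}\\
  \text{of degree}>\deg M\text{ and $h$-excess}\ge\nu_h(M).
  \end{gathered}
\end{equation}

Let $J$ be the ideal generated by the finitely many monomials of degree $d$ with $\nu_h\ge0$.
By Lemma~\ref{lem:levi}(2), we can choose $d$ so that $J\subseteq[y^p]$.
A monomial of degree greater than $d$ with $\nu_h\ge0$ lies in $\mm J$, because the product of its $d$ factors of lowest order has $\nu_h\ge0$.
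Hence~\eqref{eq:rewrite} gives $J\subseteq\mm J+[F]$.
By Nakayama's lemma, $GJ\subseteq[F]$ for some $G\in1+\mm$, so $J\subseteq Q_F$.

Now let $\nu_h(M)>h(h+1)(p-1)$.
By Lemma~\ref{lem:levi}(1), we can apply~\eqref{eq:rewrite} repeatedly until all degrees exceed $d$.
Thus $M\in Q_F$.
Taking $M=y^r$ with $2r>(h+1)(p-1)$ proves~\eqref{eq:general}.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $F$ be of the form~\eqref{eq:lowpower}.
If $z\in Q_F+\mm[z]$, then $z\in Q_F$.
\end{lemma}

\begin{proof}
We have $z\equiv L(z)\pmod{Q_F}$ for an operator $L$ with coefficients in $\mm$.
Since $Q_F$ is a differential ideal, $z\equiv L^n(z)\pmod{Q_F}$ for all $n\ge1$.
The monomials of $L^n(z)$ have degree at least $n$ and weight at most $Cn$, where $C$ does not depend on $n$.
For large $n$, they lie in $[y^{r(F)}]\subseteq Q_F$ by Lemma~\ref{lem:levi}(2).
\end{proof}

The next two statements are the core of the upper bound.

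\begin{notation}\label{not:R}
For an integer $\rho\ge1$ and a rational number $\beta>0$, we put
\[
  R:=y^{\rho-1}(yy_2-\beta y_1^2),\qquad I_m:=[R,y^m],\qquad d(m):=\max(2,\,m-\rho+3).
\]
\end{notation}

\begin{lemma}\label{lem:onefactor}
If $m\ge1$ and $0\le j<d(m)$, then $y^my_j\in I_{m+1}$.
\end{lemma}

\begin{proof}
The cases $j=0,1$ are clear, so assume that $2\le j\le m-\rho+2$.
All congruences in this proof are modulo $[R]$.
From $y^\rho y_2\equiv\beta y^{\rho-1}y_1^2$ we obtain
\begin{equation}\label{eq:derivative}
  (y^ay_1^b)'\equiv(a+b\beta)\,y^{a-1}y_1^{b+1}\qquad\text{for }a\ge\rho,\ b\ge0.
\end{equation}
Since $m+2-j\ge\rho$, we can apply this $j$ times starting from $y^{m+1}$.
All the factors $a+b\beta$ are positive, so
\begin{equation}\label{eq:firstorder}
  y^{m+1-j}y_1^j\in I_{m+1}.
\end{equation}

Next we show that, for every $i\ge1$, there is $c_i\in\QQ$ with
\begin{equation}\label{eq:reduce}
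  y^{\rho+i-2}y_i\equiv c_i\,y^{\rho-1}y_1^i.
\end{equation}
For $i=1$, take $c_1=1$.
Multiplying~\eqref{eq:reduce} by $y$, differentiating, and using~\eqref{eq:derivative}, we get
\[
  y^{\rho+i-1}y_{i+1}+(\rho+i-1)\,y_1\cdot y^{\rho+i-2}y_i\equiv c_i(\rho+i\beta)\,y^{\rho-1}y_1^{i+1}.
\]
Hence~\eqref{eq:reduce} holds for $i+1$ with $c_{i+1}=c_i(i\beta-i+1)$.

Multiplying~\eqref{eq:reduce} for $i=j$ by $y^{m-\rho-j+2}$ gives $y^my_j\equiv c_jy^{m+1-j}y_1^j$.
The lemma now follows from~\eqref{eq:firstorder}.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $M$ be a monomial of type $(n,w)$ with $n\ge2$.
\begin{enumerate}
\item If $\nu(M)\ge2\rho-1$, then $M\in I_{n-1}$.
\item If $w\le n-\rho$, then $M\in I_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly, $M\in I_1$.
Suppose that $M\in I_m$ with $1\le m<n$.
Modulo $[R]$, it is then a combination of products $(y^m)^{(b)}y_{j_1}\cdots y_{j_{n-m}}$ of weight $w$.
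By Lemma~\ref{lem:onefactor}, we may apply Lemma~\ref{lem:taylor} with $z=y^m$, $I=I_{m+1}$, and $d=d(m)$.
Therefore,
\begin{equation}\label{eq:step}
  M\in I_m\ \text{ and }\ w<d(m)(n-m)\quad\Longrightarrow\quad M\in I_{m+1}.
\end{equation}

In (1), we have $w\le2(n-\rho)+1$.
For $m\le n-2$, both $d(m)$ and $n-m$ are at least two, so
\[
  d(m)(n-m)\ge2\bigl(d(m)+n-m-2\bigr)\ge2(n-\rho+1)>w.
\]
Thus~\eqref{eq:step} applies for $m=1,\ldots,n-2$, and $M\in I_{n-1}$.

The assumption of (2) implies that of (1).
It also gives $w<d(n-1)$, so~\eqref{eq:step} applies once more.
\end{proof}

We treat the polynomials of Theorems~\ref{thm:main} and~\ref{thm:binomial} together.

\begin{notation}\label{not:F}
Let $0\le s<p<s+q$ and $U,V\in k[y,y_1,y_2]\setminus\mm$.
We put
\[
  F=Uy^p+Vy^sy_1^q,\qquad\delta=s+q-p\ge1,\qquad r_0=2p-s-\lceil q/2\rceil.
\]
In Notation~\ref{not:R}, we take $\beta=(p-s)/q$.
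We take $\rho=p$ if $s=0$, and $\rho=p+1$ if $s>0$.
\end{notation}

\begin{proposition}\label{prop:upper}
In Notation~\ref{not:F}, let $e=\max(p,\,r_0+\rho-p)$.
\begin{enumerate}
\item We have $y^e\in Q_F$.
\item If $s=0$ and $r_0>p$, then $y_1^{p+\lfloor q/2\rfloor}\in Q_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For monomials $M$ and $N$, write $N\succ M$ if $\deg N\ge\deg M$, $\nu(N)\ge\nu(M)$, and at least one of these inequalities is strict.

\smallskip
\textbf{Claim.}
\emph{If $P\in[R]$ is bihomogeneous of the same type as a monomial $M$, then $P$ is congruent modulo $[F]$ to a combination of monomials $N\succ M$.}
\smallskip

A direct computation gives
\begin{multline*}
  \bigl(V(qyy_2+sy_1^2)+V'yy_1\bigr)F-Vyy_1F'\\
  =UVy^p\bigl(qyy_2-(p-s)y_1^2\bigr)+(UV'-U'V)y^{p+1}y_1.
\end{multline*}
If $s=0$, the coefficients of $F$ and $F'$ are divisible by $y$, and we cancel this factor.
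In both cases,
\[
  qUV\cdot R+(UV'-U'V)\,y^\rho y_1\in[F].
\]
For $U=V=1$, this says that $R\in[F]$, and the claim is immediate.
In general, the monomials of $UV$ have $\nu\ge0$, and those of $UV'-U'V$ have $\nu\ge-1$.
The monomials of $R$ have degree $\rho+1$ and $\nu=2\rho$, while $y^\rho y_1$ has degree $\rho+1$ and $\nu=2\rho+1$.
Since $UV$ has a nonzero constant term, $R$ is congruent modulo $[F]$ to a combination $E$ of monomials $N\succ y^\rho y_2$.
Write $P$ as a combination of products $TR^{(b)}$ of the same type, where $T$ is a monomial.
Replacing each $R^{(b)}$ by $E^{(b)}$ proves the claim.

\smallskip
(1) Let $S$ be the set of monomials of degree greater than $e$ with $\nu\ge2\rho-1$.
We first show that $S$ is contained in the ideal $I:=Q_F+\mm[y^e]$.
Every $M\in S$ has $\wt M\le2\deg M$.
By Lemma~\ref{lem:levi}(2) and Proposition~\ref{prop:general}, the set $S\setminus I$ is finite.
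Suppose that it is nonempty.
Let $M$ be a maximal element of it with respect to $\succ$, and put $n=\deg M$.

By Proposition~\ref{prop:chain}(1), $M=P_1+P_2$, where $P_1\in[R]$ and $P_2\in[y^{n-1}]$ have the same type as $M$.
Since $P_2$ has degree $n$, it lies in $\mm[y^{n-1}]\subseteq\mm[y^e]$.
All monomials $N\succ M$ belong to $S$, and hence to $I$ by maximality.
So the claim gives $P_1\in I$.
Thus $M\in I$, a contradiction.

We have $Uy^e\equiv-Vy^{e-p+s}y_1^q\pmod{[F]}$.
The monomials on the right have degree at least $e+\delta$, and they satisfy
\[
  \nu\ge2(e-p+s)+q\ge2\rho-2\lceil q/2\rceil+q\ge2\rho-1.
\]
Hence they belong to $S$, and $Uy^e\in I$.
Since $(U-U(0))y^e\in\mm[y^e]$, we get $y^e\in I$.
Lemma~\ref{lem:nakayama} now gives $y^e\in Q_F$.
It follows also that $S\subseteq I=Q_F$.

\smallskip
(2) Here $\rho=p$ and $e=r_0>p$.
We show by induction on the weight that every monomial $M$ of degree $e$ and weight at most $e-p$ lies in $Q_F$.
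By Proposition~\ref{prop:chain}(2), $M\in[R,y^e]$.
By (1) and the claim, $M$ is congruent modulo $Q_F$ to a combination of monomials $N\succ M$.
If $\deg N>e$, then $N\in S$, because $\nu(N)\ge\nu(M)\ge e+p>2p$.
If $\deg N=e$, then $\wt N<\wt M$.
In both cases $N\in Q_F$, which completes the induction.

In particular, $y^py_1^{e-p}\in Q_F$.
Multiplying $F$ by $y_1^{e-p}$, we get $Vy_1^{q+e-p}\in Q_F$.
This proves (2), since $V\notin\mm$ and $q+e-p=p+\lfloor q/2\rfloor$.
\end{proof}

\subsection{The intersection of two differential ideals}

We use the standard action of infinitesimal changes of the independent variable on $k\{y\}$.
The argument rests on the classical observation that the invariants of this action, for a single function $y$, involve no derivatives beyond $y_1$ (cf.~\cite{Demailly}).

\begin{proposition}\label{prop:intersection}
For all $p,q\ge1$, we have $[y^p]\cap[y_1^q]\subseteq\mm^{p+\lfloor q/2\rfloor}$.
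\end{proposition}

\begin{proof}
For $j\ge1$, let $D_j$ be the $k$-linear derivation of $k\{y\}$ given by
\[
  D_j(y_m)=\binom m{j+1}y_{m-j}\quad\text{for }m>j,\qquad D_j(y_m)=0\quad\text{for }m\le j.
\]
It preserves the degree and lowers the weight by $j$.
Put $Y=\sum_my_mt^m/m!$ and $\tau=t^{j+1}/(j+1)!$, and denote $d/dt$ by a dot.
Applying $D_j$ to the coefficients, we have $D_jY=\tau\dot Y$.
Hence
\[
  D_j(Y^p)=\tau\frac{d}{dt}Y^p,\qquad D_j(\dot Y^q)=\tau\frac{d}{dt}\dot Y^q+q\dot\tau\,\dot Y^q.
\]
The coefficients of $Y^p$ generate $[y^p]$, and those of $\dot Y^q$ generate $[y_1^q]$.
So $D_j$ preserves both ideals.

Suppose that the intersection has a nonzero component of degree $n$.
Choose a nonzero bihomogeneous element $P$ of least weight in this component.
Then $D_jP=0$ for all $j\ge1$.
If the highest derivative occurring in $P$ were $y_m$ with $m\ge2$, we would have $D_{m-1}P=y_1\,\partial P/\partial y_m\ne0$.
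Therefore $P$ is a scalar multiple of a monomial $y^ay_1^b$.

Since $P\in[y_1^q]$, its weight $b$ is at least $q$.
Since $P\in[y^p]$, Lemma~\ref{lem:exterior}(2) gives $2a+b\ge2p-1$.
Adding these inequalities, we get $2n\ge2p+q-1$, that is, $n\ge p+\lfloor q/2\rfloor$.
\end{proof}

\subsection{Lower bounds for the exponent}

\begin{proposition}\label{prop:lower}
In Notation~\ref{not:F}, assume that $r_0>p$.
Then $y^{r_0-1}\notin Q_F$.
If $s=0$, then also $y_1^{p+\lfloor q/2\rfloor-1}\notin Q_F$.
\end{proposition}

\begin{proof}
Put $A=Uy^p$, $B=Vy^sy_1^q$, and $n=p+\lfloor q/2\rfloor=r_0+\delta$.
Let $K$ be a differentially closed field containing $k$, and let the derivation act on $K[[\varepsilon]]$ coefficientwise.
We first construct a series $g=\sum_jg_j\varepsilon^j$ such that
\[
  U(\varepsilon g)\,g^p+V(\varepsilon g)\,g^s(g')^q=0,
\]
where $U(\varepsilon g)$ and $V(\varepsilon g)$ are the results of substituting $y=\varepsilon g$.
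Let $g_0\in K$ be a nonzero solution of $U(0)g_0^p+V(0)g_0^s(g_0')^q=0$.
Then $g_0'\ne0$.
For $j\ge1$, once $g_0,\ldots,g_{j-1}$ are chosen, the coefficient of $\varepsilon^j$ gives a first-order linear equation for $g_j$.
Its leading coefficient $qV(0)g_0^s(g_0')^{q-1}$ is nonzero, so it has a solution in $K$.

Define a differential $k$-algebra homomorphism $\sigma\colon k\{y\}\to K[[\varepsilon]]$ by $\sigma(y)=\varepsilon g$.
Then $\sigma(\mm^n)\subseteq(\varepsilon^n)$ and $\sigma(B)=-\varepsilon^\delta\sigma(A)$.
Since $\varepsilon$ is a constant, every operator $L$ satisfies
\begin{equation}\label{eq:scaling}
  \sigma(L(B))=-\varepsilon^\delta\sigma(L(A)).
\end{equation}

Suppose that $y^{r_0-1}\in Q_F$.
By~\eqref{eq:adic}, there is an operator $L$ with
\[
  y^{r_0-1}-L(A)\equiv L(B)\pmod{\mm^n}.
\]
The left-hand side lies in $[y^p]$, and the right-hand side lies in $[y_1^q]$.
These ideals are homogeneous, so Proposition~\ref{prop:intersection} shows that both sides lie in $\mm^n$.
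By~\eqref{eq:scaling}, $\sigma(L(A))$ is divisible by $\varepsilon^{n-\delta}=\varepsilon^{r_0}$.
Then so is $\sigma(y^{r_0-1})=(\varepsilon g)^{r_0-1}$, which contradicts $g_0\ne0$.

Now let $s=0$, so that $n-1\ge p+\delta=q$.
If $y_1^{n-1}\in Q_F$, then $L(A)\equiv y_1^{n-1}-L(B)\pmod{\mm^n}$ for some operator $L$.
As before, both sides lie in $\mm^n$.
By~\eqref{eq:scaling}, $\varepsilon^n$ divides $\sigma(L(B))$, and hence divides $(\varepsilon g')^{n-1}$.
This contradicts $g_0'\ne0$.
\end{proof}

\begin{proposition}\label{prop:extra}
In Notation~\ref{not:F}, assume that $U=V=1$, $r_0>p$, and $q=2l$ with an integer $l\le s$.
Then $y^{r_0}\notin Q_F$.
\end{proposition}

\begin{proof}
Put $B=y^sy_1^{2l}$.
Consider the types $T_j=(r_0+j\delta,\,2jl)$ for $j=0,1,2$.
Explicitly,
\[
  T_0=(r_0,0),\qquad T_1=(p+l,\,2l),\qquad T_2=(s+3l,\,4l).
\]
Let $\mu_0(P)$ be the coefficient of $y^{r_0}$ in $P$.
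Using Notation~\ref{not:exterior}, put $\mu_1=\lambda_{p,l}$ and $\mu_2=\lambda_{s+l,2l}$.
Each $\mu_j$ vanishes on monomials of type other than $T_j$.
By Lemma~\ref{lem:exterior}(1), the numbers $\mu_1(y^{p-l}y_1^{2l})$ and $\mu_2(By_2^l)$ are nonzero.
We define
\[
  \mu=-\mu_1(y^{p-l}y_1^{2l})\,\mu_0+\mu_1-\frac{\mu_1(y^py_2^l)}{\mu_2(By_2^l)}\,\mu_2 .
\]
Then $\mu(y^{r_0})\ne0$, and $\mu$ vanishes on a power of $\mm$.
By~\eqref{eq:adic}, it suffices to show that $\mu(MF^{(b)})=0$ for every monomial $M$ and every $b\ge0$.

If $M(y^p)^{(b)}$ has type $T$, then $MB^{(b)}$ has type $T+(\delta,2l)$.
So only three types $T$ need to be checked.
\begin{itemize}
\item Let $T=T_0$.
Then $MF^{(b)}=y^{r_0}+y^{p-l}y_1^{2l}$, and $\mu$ vanishes on it by definition.

\item Let $T=T_1$, so that $\deg M=l$ and $b+\wt M=2l$.
We apply Lemma~\ref{lem:taylor}(2) with $d=2$ twice.
First we take $z=y^p$ and $I=[y^{p+1}]$.
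Then we take $z=B$ and $I=[y^{s+l+1}]$; this ideal contains $By$ and $By_1$ by Lemma~\ref{lem:levi}(1).
We obtain
\[
  \mu_1\bigl(M(y^p)^{(b)}\bigr)=\gamma\mu_1(y^py_2^l),\qquad\mu_2(MB^{(b)})=\gamma\mu_2(By_2^l)
\]
with the same $\gamma$.
Hence $\mu(MF^{(b)})=0$.

\item Let $T=T_2$.
The assumption $r_0>p$ means that $p\ge s+l+1$.
Hence $\mu_2$ vanishes on $[y^p]$, and again $\mu(MF^{(b)})=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:sharp}
For all $p,h\ge1$, there is $F\in\QQ\{y\}$ of the form~\eqref{eq:lowpower} such that all its monomials have $h$-excess $2hp$ and $2r(F)>(h+1)(p-1)$.
\end{proposition}

\begin{proof}
Let $\psi$ be the differential $k$-algebra endomorphism of $k\{y\}$ with $\psi(y)=y+y_h^2$.
We have $\nu_h(y_h^2)=\nu_h(y)$.
Hence, for every monomial $M$, the difference $\psi(M)-M$ is a rational combination of monomials of greater degree and the same $h$-excess.

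Put $F_p=y^p$.
For $n\ge p$, obtain $F_{n+1}$ from $F_n$ by subtracting the component of degree $n+1$ of $\psi(F_n)$.
By induction, all monomials of $F_n$ and of $\psi(F_n)$ have $h$-excess $2hp$, and $\psi(F_n)-y^p\in\mm^{n+1}$.
By Lemma~\ref{lem:levi}(2), we can choose $F=F_n$ with $\psi(F)\in[y^p]$.

By~\eqref{eq:adic}, $\psi(Q_F)\subseteq[y^p]+\mm^j$ for all $j$.
Since $[y^p]$ is homogeneous, it follows that $\psi(Q_F)\subseteq[y^p]$.
In particular, $[y^p]$ contains $(y+y_h^2)^{r(F)}$, and hence contains its component of highest degree, $y_h^{2r(F)}$.
Lemma~\ref{lem:exterior}(3) gives $2r(F)>(h+1)(p-1)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Notation~\ref{not:F} with $s=0$.
If $q\le2p-2$, then $r_0>p$ and $p+\lfloor q/2\rfloor\le2p-1$.
In this case, both statements follow from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

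Let $q\ge2p-1$, so that $r_0\le p$.
Proposition~\ref{prop:upper}(1) gives $r(F)=p$, and hence $[y^p]\subseteq Q_F$.
By Lemma~\ref{lem:levi}(1), $F\in[y^p]$, so~\eqref{eq:adic} gives $Q_F=[y^p]$.
By Lemmas~\ref{lem:levi}(1) and~\ref{lem:exterior}(2), the least power of $y_1$ in this ideal is $y_1^{2p-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Put $r=r(F)$.
The equation $F=0$ has a nonzero solution in a differential field, so $y^r\in Q_F\setminus[F]$.
It remains to show that every $P\in Q_F$ of degree less than $r$ lies in $[F]$.
If $r=p$, this follows from $Q_F\subseteq\mm^p$.

Let $r>p$, and put $n=r+q-p=p+\lfloor q/2\rfloor$.
By~\eqref{eq:adic}, $P\equiv L(F)\pmod{\mm^n}$ for some operator $L$.
Write $L=\sum_jL_j$, where the coefficients of $L_j$ are homogeneous of degree $j$, and $L_j=0$ for $j<0$.
For $r\le d<n$, we have $L_{d-p}(y^p)+L_{d-q}(y_1^q)=0$.
By Proposition~\ref{prop:intersection}, both summands vanish.
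Therefore $\sum_{j<r-p}L_j(F)$ has no terms of degree at least $r$.
It agrees with $P$ in lower degrees, so it equals $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
If $r_0\le p$, then $2s+q\ge2p-1$, so $y^sy_1^q\in[y^p]$ by Lemma~\ref{lem:levi}(1).
This monomial has degree greater than $p$, so it lies in $\mm[y^p]$.
Hence $y^p\in[F]+\mm[y^p]$, and Lemma~\ref{lem:nakayama} gives $r(F)=p$.
Part (2) follows from Propositions~\ref{prop:upper}(1) and~\ref{prop:lower}.
Part (3) then follows from Proposition~\ref{prop:extra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The inequality is Proposition~\ref{prop:general}.
It is an equality for the polynomial constructed in Proposition~\ref{prop:sharp}.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} settles Ritt's question in the form in which it was posed.
Our results on its extensions are partial.

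\begin{question}
For which $(p,s,q)$ with $r_0>p$ does $r(y^p+y^sy_1^q)$ equal $r_0+1$?
\end{question}

For an arbitrary first-order polynomial of the form~\eqref{eq:lowpower}, Theorem~\ref{thm:general} applies with $h=\lceil(p+1)/2\rceil$ and gives a bound that is quadratic in $p$.
For binomials, we have shown that the exponent is linear in $p$.

\begin{question}
Is there an absolute constant $C$ such that $r(F)\le Cp$ for every $F\in k[y,y_1]$ of the form~\eqref{eq:lowpower}?
\end{question}

\begin{question}
What is $r(y^p+y_h^q)$ for $h\ge2$ and $q>p$?
\end{question}

\end{document}
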